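\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\scrV}{\mathscr{V}}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ran}{Ran}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title{A Short Proof of Localization for the Anderson Model on Trees with Finite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Breuer's theorem on complete localization for the Anderson model on finite dimensional trees. The proof works on every tree of bounded degree and subexponential growth.
\end{abstract}

\section{Introduction}

The aim of this note is to give a simple proof of a theorem of Breuer \cite{breuer} about a family of trees lying between $\bbZ$ and the Bethe lattice. The Anderson model on $\bbZ$ is localized at any disorder \cite{ks}, while on the Bethe lattice it has absolutely continuous spectrum at weak disorder \cite{klein}. Breuer showed that all the intermediate trees behave like $\bbZ$.

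We first fix terminology. Let $\Gamma$ be an infinite tree of bounded degree, with vertex set $\scrV$, graph distance $d$ and root $O$. Put $|y|=d(O,y)$ and $B(r)=\{y\in\scrV : |y|\le r\}$. A neighbor $y'$ of $y$ is a \emph{forward} neighbor if it is farther from the root than $y$. We say that $\Gamma$ has \emph{subexponential growth} if
\begin{equation}\label{growth}
\lim_{r\to\infty}\frac{\log \#B(r)}{r}=0.
\end{equation}

Breuer's tree $\Gamma_{k,\gamma}$ depends on an integer $k\ge2$ and a real number $\gamma>1$. A vertex $y$ has $k$ forward neighbors if $|y|=\sum_{j=1}^N[\gamma^j]$ for some $N\ge0$, and has one otherwise ($[\,\cdot\,]$ is the integer part). If this sum is at most $r$, then $\gamma^N\le r+1$. So $B(r)$ contains at most $1+\log(r+1)/\log\gamma$ branching levels, and
\[
\#B(r)\le k\,(r+1)^{1+\log k/\log\gamma}.
\]
In particular, $\Gamma_{k,\gamma}$ satisfies \eqref{growth}.

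The symbol $\Delta$ stands for either of the two Laplacians
\[
(\Delta f)(y)=\sum_{y':\,d(y,y')=1}f(y')+b(y)f(y),\qquad b\equiv0\quad\text{or}\quad b(y)=-\deg y .
\]
Given i.i.d.\ real random variables $\{V_\omega(y)\}_{y\in\scrV}$ and $\lambda>0$, the Anderson model is the operator
\[
H_{\omega,\lambda}=\Delta+\lambda V_\omega ,
\]
which is self-adjoint on $\{f\in\ell^2(\Gamma):V_\omega f\in\ell^2(\Gamma)\}$. Our only assumption on the potential is that
\begin{equation}\label{density}
V_\omega(y)\text{ has a density }\tilde\rho\in L^2(\bbR).
\end{equation}

We shall prove

\begin{theorem}\label{localization}
Let $\Gamma$ be a tree of bounded degree and subexponential growth, for example $\Gamma_{k,\gamma}$ with $k\ge2$ and $\gamma>1$. Assume \eqref{density} and let $\lambda>0$. There is $m>0$, depending only on $\tilde\rho$ and $\lambda$, such that almost surely $H_{\omega,\lambda}$ has pure point spectrum, its eigenvalues are simple, and each eigenfunction $\psi$ satisfies $|\psi(y)|\le A_\psi e^{-m|y|}$ for all $y\in\scrV$, with some $A_\psi<\infty$.
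\end{theorem}

\begin{remarks}
1. The main theorem of \cite{breuer} asserts pure point spectrum and exponential decay on $\Gamma_{k,\gamma}$, for both Laplacians, when $\tilde\rho$ is bounded and has a finite moment of some positive order. A bounded probability density is in $L^2$, so that theorem is contained in Theorem \ref{localization}. No moment condition is needed.

2. As in \cite{breuer}, singular distributions such as the Bernoulli distribution are not covered.
\end{remarks}

The proof in \cite{breuer} imports a one-dimensional localization estimate from Minami \cite{minami} and an a priori fractional moment bound from Aizenman et al.\ \cite{asfh}. It then carries the one-dimensional decay past the junctions of the tree by an iterated resolvent expansion. We need none of this. Once the potential off a path is frozen, the side branches only add constants to the potential on the path. We prove a one-dimensional bound in which these constants play no role, so junctions are no different from other vertices. The bound comes from one operator inequality, $\|KUK\|<1$, whose proof takes a few lines. A normalization of the Green function lets us work with first moments at a fixed real energy, and spectral averaging finishes the proof. All of these steps are proved below.

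The ingredients are classical, and the contribution of this note is the way they are combined. The operator $KU$, and the fact that its square is a strict contraction, are due to Kunz and Souillard \cite{ks}. The route to this fact through compactness and the Fourier transform is also the traditional one \cite[Chapter 9]{cfks}, and it is well known that their method allows a background potential (see \cite{damanik,ds} and the references there). The recursion \eqref{recursion} goes back to Abou-Chacra, Anderson and Thouless \cite{aat}; see \cite{ks-bethe} for the work of Kunz and Souillard on the Bethe lattice. Aizenman and Warzel \cite{aw} also treat a path in a tree as a one-dimensional system, in their study of regular trees and of trees with one end. The passage from Lebesgue almost every energy to the spectral measure is the argument of Simon and Wolff \cite{sw}, and simplicity of the eigenvalues is obtained in the spirit of \cite{simon}. For other approaches to localization on trees and related graphs, see \cite{flsss,mz}.

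\section{Proof of Theorem \ref{localization}}

Write $H=H_{\omega,\lambda}$, let $p\in L^2(\bbR)$ be the density of $\lambda V_\omega(y)$, and let $\mu_x$ be the spectral measure of $H$ and $\delta_x$. We use $\bbE$ for expectation. For an arbitrary function $f$ on $\scrV$, we define $Hf$ pointwise. Since $\Delta$ is bounded, $f$ is in the domain of $H$ whenever $f$ and $Hf$ are in $\ell^2(\Gamma)$.

We begin with the one-dimensional bound.

\begin{proposition}\label{chain}
There is $\theta\in(0,1)$, depending only on $p$, with the following property. Let $n\ge0$, let $\xi_0,\dots,\xi_n$ be independent with density $p$, let $a_0,\dots,a_n$ be any real numbers, and set
\begin{equation}\label{fraction}
u_n=\xi_n+a_n,\qquad u_j=\xi_j+a_j-\frac1{u_{j+1}}\quad(0\le j<n).
\end{equation}
Then
\begin{equation}\label{chain-bound}
\bbE\left[\frac{1}{(1+|u_0|)\,|u_1\cdots u_n|}\right]\le\sqrt2\,\|p\|_2\,\theta^{[n/2]} .
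\end{equation}
\end{proposition}

\begin{proof}
Define operators on $L^2(\bbR)$ by
\[
Kf=p*f,\qquad (Uf)(t)=|t|^{-1}f(-1/t),\qquad (S_af)(t)=f(t-a).
\]
Both $U$ and $S_a$ are unitary, and $S_a$ commutes with $K$. Since $p$ is a probability density, $|\int e^{i\kappa t}p(t)\,dt|<1$ for $\kappa\ne0$. By Plancherel's theorem, $\|Kf\|_2<\|f\|_2$ for every $f\neq0$.

Let $P$ be multiplication by the indicator of $[-1,1]$. The operators $KP$ and $PK$ are Hilbert--Schmidt because $p\in L^2$. The map $t\mapsto-1/t$ exchanges $\{|t|<1\}$ and $\{|t|>1\}$, so $U=PU+UP$. Therefore
\[
KUK=(KP)UK+KU(PK)
\]
is compact, and attains its norm at some unit vector $f$. This gives $\|KUK\|\le\|Kf\|_2<1$. Fix $\theta\in(0,1)$ with $\|KUK\|\le\theta$.

Now put $f_n=S_{a_n}p$ and $f_j=S_{a_j}KUf_{j+1}$. We claim that for every Borel function $g\ge0$,
\begin{equation}\label{weighted}
\bbE\left[\frac{g(u_j)}{|u_{j+1}\cdots u_n|}\right]=\int g(t)f_j(t)\,dt .
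\end{equation}
For $j=n$ this is clear. Suppose it holds for $j+1$. Since $\xi_j$ is independent of $u_{j+1},\dots,u_n$, the left side of \eqref{weighted} equals
\[
\iint g\Big(\xi+a_j-\frac1u\Big)\,p(\xi)\,\frac{f_{j+1}(u)}{|u|}\,du\,d\xi
=\iint g(\xi+a_j+t)\,p(\xi)\,(Uf_{j+1})(t)\,dt\,d\xi ,
\]
where we substituted $t=-1/u$. The last integral is $\int gf_j$, as claimed.

For all real $a$ and $a'$, the operator
\[
(S_aKU)(S_{a'}KU)=S_a\,(KUK)\,S_{a'}U
\]
has norm at most $\theta$. Hence $\|f_0\|_2\le\theta^{[n/2]}\|p\|_2$. To get \eqref{chain-bound}, take $j=0$ and $g(t)=(1+|t|)^{-1}$ in \eqref{weighted}, and apply the Cauchy--Schwarz inequality with $\|g\|_2=\sqrt2$.
\end{proof}

We also need two standard facts from the theory of rank one perturbations (cf.\ \cite{sw}).

\begin{proposition}\label{rankone}
Let $A$ be self-adjoint on $\ell^2(\Gamma)$, let $x\in\scrV$, and let $\Pi$ be the orthogonal projection onto $\delta_x$. Let $\nu_t$ be the spectral measure of $A+t\Pi$ and $\delta_x$.
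\begin{enumerate}
\item[\rm(i)] If $N\subset\bbR$ is a Borel set of Lebesgue measure zero, then $\nu_t(N)=0$ for Lebesgue almost every $t$.
\item[\rm(ii)] For $\nu_0$-almost every $E$, we have $\delta_x\notin\Ran(A-E)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $\Ima z>0$, let $F_t(z)=\int(E-z)^{-1}d\nu_t(E)$. The resolvent identity gives $F_t=1/(t+1/F_0)$, so $\int\Ima F_t(z)\,dt=\pi$. Thus the measure $\int\nu_t\,dt$ has the same Poisson integral as Lebesgue measure, and the two coincide.

(ii) If $\delta_x=(A-E)\varphi$ and $M\ge\max(|E|,\|\varphi\|^2)$, then the spectral theorem shows that $E$ belongs to
\[
Z_M=\{E\in[-M,M]:\nu_0([E-\varepsilon,E+\varepsilon])\le M\varepsilon^2\text{ for all }\varepsilon>0\}.
\]
Cut $[-M,M]$ into $l$ intervals of length $2M/l$. Each one that meets $Z_M$ has $\nu_0$-measure at most $4M^3/l^2$. Letting $l\to\infty$, we see that $Z_M$ is $\nu_0$-null. Now take the union over integers $M$.
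\end{proof}

With $\theta$ as in Proposition \ref{chain}, set
\[
m=\tfrac14\log(1/\theta),\qquad \|\varphi\|_*=\sum_{y\in\scrV}e^{m|y|}|\varphi(y)| .
\]
We call $\varphi$ a \emph{solution off $x$} at energy $E$ if $((H-E)\varphi)(y)=0$ for all $y\ne x$. This notion does not involve $V_\omega(x)$. Theorem \ref{localization} will be deduced from

\begin{theorem}\label{solution}
Fix $x\in\scrV$ and $E\in\bbR$. Almost surely, there is a solution $\varphi$ off $x$ at energy $E$ with $0<\|\varphi\|_*<\infty$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{localization}]
Fix $x$. For a given potential, call $E$ \emph{good} if
\begin{enumerate}
\item[(a)] there is a solution $\varphi$ off $x$ with $0<\|\varphi\|_*<\infty$, and
\item[(b)] no nonzero $\ell^2$ solution off $x$ vanishes at $x$.
\end{enumerate}
Condition (b) fails only at the countably many eigenvalues of the restriction of $H$ to $\ell^2(\scrV\setminus\{x\})$. So by Theorem \ref{solution} and Fubini's theorem,\footnote{Condition (a) and the negation of (b) each define an $F_\sigma$ set of pairs $(V,E)\in\bbR^{\scrV}\times\bbR$. Indeed, restrict the solution to have norm at most $M$, and modulus at least $1/M$ at a given vertex. It then ranges over a set that is compact for pointwise convergence, so the corresponding set of pairs is closed.} almost surely Lebesgue almost every $E$ is good. The set of good energies does not depend on $V_\omega(x)$, and $V_\omega(x)$ has a density. Conditioning on the potential at all other vertices and using Proposition \ref{rankone}(i), we find that almost surely $\mu_x$-almost every $E$ is good. By Proposition \ref{rankone}(ii), $\mu_x$-almost every $E$ also satisfies $\delta_x\notin\Ran(H-E)$.

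Let $E$ have both properties, and take $\varphi$ as in (a). Then $(H-E)\varphi$ is a multiple of $\delta_x$, so it must be zero, and $\varphi$ is an eigenfunction. By (b), $\varphi(x)\ne0$. If $\psi$ is any eigenfunction for $E$, then (b) also gives $\varphi(x)\psi-\psi(x)\varphi=0$, so $\psi$ is a multiple of $\varphi$.

Since $\scrV$ is countable, the following therefore holds almost surely: for every $x$, $\mu_x$-almost every $E$ is a simple eigenvalue whose eigenfunction has finite $\|\cdot\|_*$ norm. There are only countably many eigenvalues, so every $\mu_x$ is pure point, and $H$ has pure point spectrum. Each eigenvalue is an atom of some $\mu_x$. Hence it is simple, and its eigenfunction obeys $|\psi(y)|\le\|\psi\|_*e^{-m|y|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{solution}]
In this proof, forward neighbors are taken with respect to $x$ instead of $O$. Fix $r\ge1$ and let $\Omega=\{y:d(x,y)\le r\}$. Starting at the vertices farthest from $x$, define on $\Omega$
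\begin{equation}\label{recursion}
u(y)=\lambda V_\omega(y)+b(y)-E-\sum_{y'}\frac1{u(y')},
\end{equation}
where $y'$ runs over the forward neighbors of $y$ in $\Omega$. The sum depends only on the potential strictly forward of $y$. So, inductively, each $u(y)$ has a density and is almost surely nonzero.

Define $\varphi_r$ to be zero outside $\Omega$, and in $\Omega$ let
\[
\varphi_r(x)=\frac1{1+|u(x)|},\qquad \varphi_r(y)=-\frac{\varphi_r(y^-)}{u(y)}\quad(y\ne x),
\]
where $y^-$ is the neighbor of $y$ in the direction of $x$. (Up to sign, $\varphi_r$ is $G(\cdot,x)/(1+|G(x,x)|)$, where $G$ is the Green function of $\Omega$ at energy $E$.) By \eqref{recursion},
\begin{equation}\label{equation}
((H-E)\varphi_r)(y)=\varphi_r(y^-)+u(y)\varphi_r(y)=0\qquad(y\in\Omega,\ y\ne x).
\end{equation}
In the same way $((H-E)\varphi_r)(x)=u(x)\varphi_r(x)$, so that
\begin{equation}\label{normalization}
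|\varphi_r(x)|+|((H-E)\varphi_r)(x)|=1 .
\end{equation}

Let $y\in\Omega$, and let $x=y_0,y_1,\dots,y_n=y$ be the path from $x$ to $y$. Condition on the potential off this path. This fixes $u(y')$ for every forward neighbor $y'$ of a $y_j$ that is not itself on the path. Hence the variables $u_j=u(y_j)$ satisfy \eqref{fraction}, with $\xi_j=\lambda V_\omega(y_j)$ and constants $a_j$. Moreover, $|\varphi_r(y)|$ is exactly the random variable in \eqref{chain-bound}. Since that bound does not depend on the $a_j$, we may remove the conditioning and sum over $y$:
\[
\bbE\,\|\varphi_r\|_*\le\sqrt2\,\|p\|_2\sum_{y\in\scrV}e^{m|y|}\,\theta^{[d(x,y)/2]}
\le\sqrt2\,\|p\|_2\,\theta^{-(|x|+1)/2}\sum_{y\in\scrV}e^{-m|y|}.
\]
The right side is finite by \eqref{growth}, and does not depend on $r$.

By Fatou's lemma, $\liminf_{r\to\infty}\|\varphi_r\|_*<\infty$ almost surely. For such $\omega$, a subsequence of $\varphi_r$ is bounded in $\|\cdot\|_*$, and a further subsequence converges pointwise to some $\varphi$ with $\|\varphi\|_*<\infty$. Each of the identities \eqref{equation} and \eqref{normalization} involves finitely many vertices, so it passes to the limit. The first shows that $\varphi$ is a solution off $x$, and the second shows that $\varphi\ne0$.
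\end{proof}

\end{document}
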